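\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\subjclass[2020]{Primary: 11N25, Secondary: 11N36, 11N64}
\title{Counting additive endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\phi}{\varphi}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\begin{document}

\begin{abstract}
Let $f(n)+1$ be the least positive integer that is not a sum of distinct divisors of $n$. The values of $f$, which Pollack and Thompson named \emph{additive endpoints}, are the numbers $\sigma(n)$ with $n$ practical. We prove that the number of additive endpoints up to $x$ is
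\[ x\exp\left(-(1+o(1))\frac{(\log\log x)^2}{\log 4}\right), \]
and we find the next terms in the exponent.

This comes from a general theorem on the ranges of $\sigma$ and Euler's $\phi$. Given the approximate sizes of primes $p_1,\dots,p_K$, we count the distinct values of $\sigma(p_1\cdots p_K)$ or $\phi(p_1\cdots p_K)$ by an explicit variational formula. The formula is uniform in $K$ and is accurate to within a power of $\log\log x$ for each prime.

We also obtain the normal number of prime factors of an additive endpoint, and the exact power of $\log x$ in the number of values of $\phi$ or $\sigma$ at $x^{1/u}$-smooth integers, for each fixed non-integral $u>1$.
\end{abstract}
\maketitle

\section{Introduction}

A natural number $n$ is \emph{practical} if its divisors have every integer from $1$ to $n$ among their subset sums. These numbers were introduced by Srinivasan \cite{Sr}. Stewart \cite{St} and Sierpi\'nski \cite{Si} characterized them: $n>1$ is practical exactly when it can be written as $n=kp$, with $p$ its largest prime factor, $k$ practical, and $p\leq\sigma(k)+1$. Their counting function has order $x/\log x$ by a theorem of Saias \cite{Sa}, and Weingartner \cite{W1} proved that it is asymptotic to $cx/\log x$.

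Pollack and Thompson \cite{PT} studied the number $f(n)$ at which the initial run $1,2,3,\dots$ of subset sums ends. They estimated how often $f(n)\geq y$, and Weingartner \cite{W2} later gave an asymptotic formula. They also considered the range of $f$, whose members they called \emph{additive endpoints}. By \cite[Lemma 2.1]{PT}, these are precisely the values of $\sigma$ at practical numbers. Write $E(x)$ for the number of additive endpoints in $[1,x]$, and $\log_k$ for the $k$th iterate of the logarithm. According to \cite[Theorem 1.3 and \S3.1]{PT},
\[ \log_2x\,\frac{\log_3x}{\log_4x}\ll \log\frac{x}{E(x)}\ll(\log_2x)^3. \]
To our knowledge neither bound has been improved. Our first theorem closes the gap.

\begin{thm}\label{thm:main}
For large $x$, the quantity $\log(x/E(x))$ equals
\[ \frac{(\log_2x)^2}{\log4}\left(1-\frac{\log_4x+1}{\log_3x}-\Big(\frac12+\log\log2\Big)\frac{\log_4x}{(\log_3x)^2}+O\Big(\frac{(\log_4x)^2}{(\log_3x)^3}\Big)\right). \]
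\end{thm}

The second term is enough to reveal the multiplicative structure of a typical endpoint.

\begin{cor}\label{cor:omega}
All but $o(E(x))$ of the additive endpoints $m\leq x$ have
\[ \omega(m)=(1+o(1))\frac{(\log_2x)^2}{\log4\cdot\log_3x} \]
distinct prime factors.
\end{cor}

The full ranges of $\phi$ and $\sigma$ are well understood. Erd\H{o}s \cite{Er} showed that $\phi$ takes $x/(\log x)^{1+o(1)}$ values up to $x$. After work of Maier and Pomerance \cite{MP}, Ford \cite{Fo} found the order of magnitude for both functions, and an asymptotic formula for $\phi$ appears in the recent preprint \cite{OA}. Most values come from integers whose few large prime factors are widely separated, and on such integers $\phi$ and $\sigma$ are nearly injective. Practical numbers lie at the opposite extreme. Their large prime factors are numerous and closely spaced, and $\sigma$ is very far from injective on them.

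Our main result measures the failure of injectivity for an arbitrary configuration of large prime factors. For $0<\mu\leq1$ and $z\geq0$, put
\[ T_\mu(z):=(z^{1/\mu}+1)^\mu. \]
Let $Z$ be the symmetric function given by
\[ Z(\mu_1,\dots,\mu_k):=T_{\mu_k}\circ\dots\circ T_{\mu_1}(0)\quad\text{when}\quad 0<\mu_1\leq\dots\leq\mu_k\leq 1, \]
with $Z=0$ for the empty list. For instance, $Z(\mu,\dots,\mu)=k^\mu$. For $\bt=(t_1,\dots,t_K)$ with $t_1\geq\dots\geq t_K\geq t_{K+1}:=0$, define
\begin{equation}\label{eq:D}
D(\bt):=\sup_{\mu\in(0,1]^K}\ \sum_{j=1}^K\Big(\mu_jt_j-(t_j-t_{j+1})Z(\mu_1,\dots,\mu_j)\Big).
\end{equation}

\begin{thm}\label{thm:general}
Let $h\in\{1,-1\}$ and let $L$ exceed a suitable absolute constant. Suppose that $1\leq K\leq L$, that $1/L\leq\delta\leq1/2$, and that $y_1\geq\dots\geq y_K$ satisfy $10L\leq\log y_j\leq e^L$. Put $x:=y_1\cdots y_K$ and $t_j:=\log_2y_j$. Then the number of integers $m\leq x$ of the form
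\[ m=(p_1+h)\cdots(p_K+h),\quad\text{with distinct primes}\quad p_j\in[y_j^{1-\delta},y_j^{1+\delta}], \]
is
\[ \frac{x}{\log x}\exp\big(-D(\bt)+O(K\log L)\big). \]
The implied constant is absolute.
\end{thm}

Thus $e^{D(\bt)}$ is the factor by which $\sigma$ or $\phi$ compresses the set of products $p_1\cdots p_K$.

\begin{rmk}
Take $\mu_i=1$ for $i<j$ in \eqref{eq:D}, and let the other $\mu_i$ tend to $1$ together. One finds that $D(\bt)$ can vanish only if
\[ \sum_{n=1}^{K-j}\big((n+1)\log(n+1)-n\log n-1\big)t_{j+n}\leq t_j\quad\text{for every } j. \]
These are the inequalities behind Ford's fundamental simplex \cite[\S3]{Fo}. Theorem \ref{thm:general} describes what happens outside of it.
\end{rmk}

In a practical number, the logarithms of the prime factors can grow no faster than about $1,2,4,8,\dots$. This leads us to
\begin{equation}\label{eq:DK}
D_K:=D(K,K-1,\dots,1)=\sup_{\mu\in(0,1]^K}\ \sum_{k=1}^K\big(\mu_1+\dots+\mu_k-Z(\mu_1,\dots,\mu_k)\big).
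\end{equation}
Theorem \ref{thm:main} follows by estimating $D_K$ in the next result, which is far more precise, though it stops short of the order of magnitude of $E(x)$.

\begin{thm}\label{thm:sharp}
For large $x$, and with $K_0:=\lfloor\log_2x/\log2\rfloor$, we have
\[ E(x)=2^{-D_{K_0}}\,x\,(\log x)^{O(\log_3x)}. \]
\end{thm}

Theorem \ref{thm:general} is of interest for bounded $K$ as well. Put $\gamma_1=\gamma_2:=0$ and
\[ \gamma_k:=k\left(1-\frac{1+\log\log k}{\log k}\right)\quad(k\geq3), \]
so that $\gamma_3=0.0124\ldots$ and $\gamma_4=0.1721\ldots$.

\begin{cor}\label{cor:smooth}
Let $F$ be $\phi$ or $\sigma$. Fix a non-integral $u>1$, and let $k:=\lceil u\rceil$. The number of values $F(n)\leq x$ taken at integers $n$ with no prime factor above $x^{1/u}$ is $x/(\log x)^{1+\gamma_k+o(1)}$.
\end{cor}

A lower bound for the number of such values of $\phi$ in short intervals is given in \cite{TV}.

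The upper bound in Theorem \ref{thm:general} develops a dichotomy used in \cite{Er,MP,Fo}. If some shifted primes together have many prime factors, then there are few choices for their product. If they have few, then there are few choices for the primes. We apply this to all subsets of the primes at once. For the lower bound we follow Ford, Luca and Pomerance \cite{FLP}, who counted values of Carmichael's function by splitting each shifted prime into a small factor and a factor free of small primes, and then applying Cauchy's inequality. They treat a fixed number of primes of comparable size. The new step here is the construction of a measure on the small factors which controls all $2^K$ types of coincidence in the second moment. The property we need resembles the spread condition of \cite{FKNP}, and we obtain it by mixing orderings of the primes, in analogy with time-sharing in source coding \cite{SW}.

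\subsection*{Notation}
The letters $p$ and $q$ denote primes. We write $\Omega(n)$ for the number of prime factors of $n$ with multiplicity, and $P_1(n)\geq P_2(n)\geq\cdots$ for these factors, with $P_j(n):=1$ for $j>\Omega(n)$. We put $[K]:=\{1,\dots,K\}$ and $z^+:=\max(z,0)$. The norm $\|\cdot\|$ is the sum of the absolute values of the coordinates. For $J\subset[K]$ we write $t(J):=\sum_{j\in J}t_j$, and likewise for other vectors, and $Z(\mu_J)$ is the value of $Z$ on the list $(\mu_j)_{j\in J}$. Implied constants are absolute, except in the proofs of the two corollaries.

\section{Proof of Theorem \ref{thm:general}}

We start with two lemmas about \eqref{eq:D}. For $\mu\in(0,1]^K$, put
\[ d_j:=Z(\mu_1,\dots,\mu_j)-Z(\mu_1,\dots,\mu_{j-1}). \]
Summation by parts gives
\begin{equation}\label{eq:D2}
D(\bt)=\sup_\mu\sum_{j=1}^Kt_j(\mu_j-d_j).
\end{equation}

\begin{lem}\label{lem:D}
Let $\bt$ and $\bt'$ be nonincreasing vectors in $[0,\infty)^K$.
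\begin{enumerate}
\item We have $0\leq D(\bt)\leq\|\bt\|$, and $D(c\bt)=cD(\bt)$ for $c>0$.
\item We have $|D(\bt)-D(\bt')|\leq\|\bt-\bt'\|$.
\item If $t_j\geq t_j'$ for all $j$, then $D(\bt)\geq D(\bt')-t_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $T_\mu$ is increasing and $1$-Lipschitz. Also $T_\mu(0)=1$, and for $z\geq1$ we have $z\leq T_\mu(z)\leq z+\mu z^{1-1/\mu}\leq z+\mu$. Let $m_j:=\min(1,\mu_1,\dots,\mu_j)$. For $j\geq2$, adjoining $\mu_j$ to the list $\mu_1,\dots,\mu_{j-1}$ has the effect of inserting $T_{\max(\mu_j,m_{j-1})}$ into the composition defining $Z$, somewhere after the innermost map. Since $d_1=1$, it follows that for all $j\geq1$,
\[ 0\leq d_j\leq\max(\mu_j,m_{j-1})=\mu_j+m_{j-1}-m_j. \]
Hence $|\mu_j-d_j|\leq1$ and $\sum_j(d_j-\mu_j)^+\leq1$. The choice $\mu=(1,\dots,1)$ shows that $D\geq0$, and the other assertions now follow from \eqref{eq:D2}.
\end{proof}

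By a \emph{rule} on a nonempty set $S\subset[K]$ we mean a linear order $\prec$ on $S$ together with positive weights $\lambda_j$ for $j\in S$. Given a rule, put
\[ \Lambda:=\sum_{j\in S}\lambda_j,\qquad\Lambda_i:=\sum_{j\preceq i}\lambda_j,\qquad\alpha_i:=\lambda_i/\Lambda_i. \]
For $i\in[K]$ and $j\in S$, define
\[ c_{ij}:=\begin{cases}-\log\alpha_i&\text{if }i=j,\\-\log(1-\alpha_i)&\text{if }i\in S\text{ and }i\succ j,\\0&\text{otherwise.}\end{cases} \]
These numbers are nonnegative, and by telescoping,
\begin{equation}\label{eq:csum}
\sum_ic_{ij}=\log(\Lambda/\lambda_j).
\end{equation}

\begin{lem}\label{lem:rule}
Let $\mu\in(0,1]^K$ and let $S\subset[K]$ be nonempty. There is a rule on $S$ with $\Lambda=Z(\mu_S)$ such that, for each $j\in S$, we have $\lambda_j\leq1$,
\begin{equation}\label{eq:id1}
\sum_i\mu_ic_{ij}=\log\Lambda,
\end{equation}
and
\begin{equation}\label{eq:id2}
\mu_j\log\lambda_j+\int_{\mu_j}^1\log\Bigg(\sum_{i\in S,\ \mu_i\leq\theta}\lambda_i\Bigg)d\theta=0.
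\end{equation}
\end{lem}

\begin{proof}
Relabel so that $S=[k]$ and $\mu_1\leq\dots\leq\mu_k$, and use the natural order. Put $Z_j:=Z(\mu_1,\dots,\mu_j)$ and $\alpha_j:=Z_j^{-1/\mu_j}$. Then $\alpha_1=1$ and $1-\alpha_j=(Z_{j-1}/Z_j)^{1/\mu_j}$. Set $\lambda_j:=Z_k\alpha_j\prod_{i>j}(1-\alpha_i)$. This gives $\Lambda_j=Z_k\prod_{i>j}(1-\alpha_i)$, so that $\Lambda=Z_k$ and $\alpha_j=\lambda_j/\Lambda_j$. Now
\[ \lambda_j\leq Z_k\,\alpha_j^{\mu_j}\prod_{i>j}(1-\alpha_i)^{\mu_i}=Z_k\cdot\frac1{Z_j}\cdot\frac{Z_j}{Z_k}=1. \]
Taking logarithms in the equality gives \eqref{eq:id1}. With $\mu_{k+1}:=1$, the left side of \eqref{eq:id2} is
\[ \mu_j\log\lambda_j+\sum_{i=j}^k(\mu_{i+1}-\mu_i)\log\Lambda_i=\log\Lambda-\sum_i\mu_ic_{ij}=0.\qedhere \]
\end{proof}

For the rest of this section, $h$, $L$, $K$, $y_j$ and $t_j$ are as in Theorem \ref{thm:general}. Since $\log y_1\leq\log x\leq K\log y_1$, we may replace the factor $1/\log x$ there by $e^{-t_1}$.

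\subsection{The upper bound in Theorem \ref{thm:general}}
We need a standard estimate for multiplicative functions on shifted primes. A slightly lossy form is enough, and it has a short proof.

\begin{lem}\label{lem:shifted}
If $g$ is completely multiplicative with $0\leq g\leq1$, then for $w\geq100$,
\[ \sum_{p+h\leq w}g(p+h)\ll\frac{w(\log_2w)^2}{(\log w)^2}\exp\Bigg(\sum_{q\leq w}\frac{g(q)}q\Bigg). \]
\end{lem}

\begin{proof}
Put $u:=4\log_2w$. The number of $w^{1/u}$-smooth integers up to $w$ is $\ll we^{-u/2}=w/(\log w)^2$, by \cite[Theorem III.5.1]{Te}. In the remaining terms, $p+h=aq$ with $q>w^{1/u}$, and $g(p+h)\leq g(a)$. For a given $a\leq w^{1-1/u}$, Brun's sieve bounds the number of $q$ by $O(u^2w/(\phi(a)\log^2w))$. Finally, $\sum_{a\leq w}g(a)/\phi(a)\ll\exp(\sum_{q\leq w}g(q)/q)$.
\end{proof}

The following proposition contains the upper bound in Theorem \ref{thm:general}.

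\begin{prop}\label{prop:upper}
For every $X>0$, the number of integers $m\leq X$ of the form $\prod_{j=1}^K(p_j+h)$, with $y_j^{1/2}\leq p_j\leq y_j^2$, is at most
\[ X\exp\big(-t_1-D(\bt)+O(K\log L)\big). \]
\end{prop}

\begin{proof}
Fix $\mu\in(0,1]^K$. For $q>L^2$, let $S(q):=\{j:q\leq y_j^2\}$. Let $\lambda_j(q)$ be the weights that Lemma \ref{lem:rule} attaches to $S(q)$, with $\lambda_j(q):=0$ for $j\notin S(q)$. For $I\subset[K]$, let $g_I$ be the completely multiplicative function with
\[ g_I(q):=1\quad(q\leq L^2),\qquad g_I(q):=\sum_{i\in I}\lambda_i(q)\quad(q>L^2). \]
Abbreviate $g_{\{j\}}$ to $g_j$. Given $p_1,\dots,p_K$ and a set $J\subset[K]$ with complement $J^c$, put
\[ b:=\prod_{j\notin J}(p_j+h),\qquad W_J:=e^{t(J)}g_{J^c}(b)\prod_{j\in J}g_j(p_j+h). \]

Let $J(\theta):=\{j:\mu_j>\theta\}$, and consider $\int_0^1\log W_{J(\theta)}\,d\theta$. If $q>L^2$ divides $p_j+h$, then $j\in S(q)$. Each such occurrence of $q$ contributes the left side of \eqref{eq:id2} to the integral, that is, nothing. So the integral equals $\sum_j\mu_jt_j$, and for some $J$ we have $W_J\geq\exp(\sum_j\mu_jt_j)$. Both $W_J$ and $m$ are determined by $J$, $b$ and the $p_j$ with $j\in J$. The number of $m$ is therefore at most
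\begin{equation}\label{eq:cut}
\exp\Big(-\sum_j\mu_jt_j\Big)\sum_{J\subset[K]}e^{t(J)}\sum_{b,\ (p_j)_{j\in J}}g_{J^c}(b)\prod_{j\in J}g_j(p_j+h).
\end{equation}
In the inner sum, $b\prod_{j\in J}(p_j+h)\leq X$, each $p_j$ lies in its range, and $b\geq y_1^{1/2}-1$ if $1\notin J$.

Put $s_j:=\sum_{q>L^2}\lambda_j(q)/q$. With $p_j$ confined to its range, Lemma \ref{lem:shifted} and a dyadic decomposition give, for all $w>0$,
\begin{equation}\label{eq:psums}
\sum_{p_j+h\leq w}g_j(p_j+h)\leq L^{O(1)}we^{s_j-2t_j},\qquad\sum_{p_j}\frac{g_j(p_j+h)}{p_j+h}\leq L^{O(1)}e^{s_j-t_j}.
\end{equation}
For $w\geq2$ we also have
\begin{equation}\label{eq:bsums}
\sum_{b\leq w}g_I(b)\leq L^{O(1)}\frac{w}{\log w}e^{s(I)},\qquad\sum_{b}\frac{g_I(b)}b\leq L^{O(1)}e^{s(I)}.
\end{equation}
The second bound in \eqref{eq:bsums} comes from the Euler product, since $g_I(q)\leq L$ for $q>L^2$. The first then follows from \cite[Theorem 01]{HT}. That theorem states that a multiplicative $g\geq0$ satisfies
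\[ \sum_{b\leq w}g(b)\leq(A+A'+1)\frac{w}{\log w}\sum_{b\leq w}\frac{g(b)}{b}, \]
provided that $\sum_{q\leq z}g(q)\log q\leq Az$ for all $z$ and $\sum_q\sum_{k\geq2}g(q^k)q^{-k}\log q^k\leq A'$. Here $A\ll L$ and $A'\ll1$.

In the inner sum of \eqref{eq:cut}, sum first over $p_1$ if $1\in J$, and first over $b$ if $1\notin J$. Use the first estimate of \eqref{eq:psums} or \eqref{eq:bsums} for this variable, and the second estimates for all the others. In both cases the inner sum is at most
\[ L^{O(K)}X\exp\Big(-t_1-t(J)+\sum_{j=1}^Ks_j\Big). \]
Each $S(q)$ is an initial segment of $[K]$, so by Mertens's theorem,
\[ \sum_js_j=\sum_{q>L^2}\frac{Z(\mu_{S(q)})}q\leq\sum_jd_j\sum_{q\leq y_j^2}\frac1q=\sum_jd_jt_j+O(K). \]
Thus \eqref{eq:cut} is at most $L^{O(K)}X\exp(-t_1-\sum_jt_j(\mu_j-d_j))$, uniformly in $\mu$. The proposition follows from \eqref{eq:D2}.
\end{proof}

\subsection{The lower bound in Theorem \ref{thm:general}}
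We will use primes with $p_j+h=2a_jb_j$, where $a_j$ is small and $b_j$ has a bounded number of prime factors. All the information we need about primes is in the next lemma.

Call $B$ a \emph{scale} for $y$ if $y^{1/2}\leq B\leq y^2$ and $B/y$ is an integral power of $2$. Let $\cR(y,B)$ be the set of integers in $(B/2,B]$ whose prime factors all exceed $y^{1/30}$. Let $\cR_a(y,B)$ consist of those $b\in\cR(y,B)$ for which $2ab-h$ is prime.

\begin{lem}\label{lem:sieve}
For each large $y$ there is a set $\cE(y)$ of natural numbers, with reciprocal sum at most $1/2$, such that the following hold for all scales $B$ and all distinct $a,a'\leq y^{1/20}$:
\begin{enumerate}
\item $\#\cR_a(y,B)\ll B(\log_2y)^2/(\log y)^2$;
\item $\#(\cR_a(y,B)\cap\cR_{a'}(y,B))\ll B(\log_2y)^3/(\log y)^3$;
\item $\#\cR_a(y,B)\gg B/(\log y)^2$, provided that $a\notin\cE(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
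Parts (i) and (ii) are instances of Brun's upper bound sieve. The linear forms involved have distinct roots modulo every prime not dividing $2aa'(a-a')$.

For (iii), put $\Delta(w;k):=\max_{2\leq z\leq w}|\pi(z;k,-h)-\mathrm{li}(z)/\phi(k)|$. Apply the linear sieve \cite[Theorem 8.3]{HR}, with level $y^{1/10}$, to the set of $b\in(B/2,B]$ with $2ab-h$ prime. As in \cite[Lemma 2.3]{FLP}, we obtain
\[ \#\cR_a(y,B)\geq\frac{cB}{(\log y)^2}-O\Bigg(\sum_{d\leq y^{1/10}}3^{\omega(d)}\Delta(3aB;2ad)\Bigg) \]
with an absolute $c>0$. Sum the error over $a\in[M,2M)$, where $M\leq y^{1/20}$ is a power of $2$. The moduli are below $(MB)^{1/3}$, so the Bombieri--Vinogradov theorem with divisor weights bounds the total by $O(MB/(\log y)^5)$. Hence the $a\in[M,2M)$ for which the error exceeds half of the main term have reciprocal sum $O((\log y)^{-3})$. Let $\cE(y)$ be the union of these sets over the $O((\log y)^2)$ pairs $(M,B)$.
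\end{proof}

The $a_j$ will be built from randomly chosen primes, and we will need $K+1$ statistics of this choice to lie very near their means. The next lemma shows that this is not too unlikely. Its proof uses the Hobby--Rice theorem \cite{HoR}: given $k$ integrable functions on an interval, one can make at most $k$ cuts and sort the pieces into two groups so that each group carries half of each integral. (Compare \cite{StW} for fractions other than one half.)

\begin{lem}\label{lem:necklace}
Let $N\geq1$. Let $Y_1,Y_2,\dots$ be independent, identically distributed elements of a finite set, which is colored so that each color has probability at most $1/(20N^4)$. Let $\xi$ map this set to $\mathbf R^d$, with $\|\xi\|\leq A$. Then there is an integer $n\geq0$, with $|n-N|\leq d+1$, for which the following event has probability at least $\frac14(3N^2)^{-2d-2}$: the elements $Y_1,\dots,Y_n$ have different colors, and
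\[ \Big\|\sum_{i=1}^n\xi(Y_i)-N\,\mathbf E\xi(Y_1)\Big\|\leq6dA. \]
\end{lem}

\begin{proof}
Choose $M=2^r\in[N,2N)$, and put $F(s):=\xi(Y_{\lceil s\rceil})$ on $(0,MN]$. Each coordinate of $\int F$ has variance at most $MNA^2\leq M^2A^2$. By Markov's inequality, with probability at least $1/2$,
\[ \Big\|\frac1M\int_0^{MN}F-N\,\mathbf E\xi(Y_1)\Big\|\leq2dA. \]
At most $3N^2$ of the $Y_i$ are involved, so their colors are different with probability at least $3/4$. Suppose that both events occur.

Given a union of at most $d+1$ intervals, place them end to end and apply the Hobby--Rice theorem to the constant $1$ and the coordinates of $F$. There are at most $2d+2$ pieces, so one of the two groups is again a union of at most $d+1$ intervals. Starting from $(0,MN]$ and doing this $r$ times, we reach a union $U$ of at most $d+1$ intervals $(\alpha,\beta]$ with total length $N$ and $\int_UF=\frac1M\int_0^{MN}F$.

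Let $I:=U\cap\mathbf Z$. Rounding the endpoints down shows that $|\#I-N|\leq d+1$ and
\[ \Big\|\sum_{i\in I}\xi(Y_i)-N\,\mathbf E\xi(Y_1)\Big\|\leq2dA+2(d+1)A\leq6dA. \]
There are at most $(3N^2)^{2d+2}$ possibilities for $I$. So some fixed $I$ has these properties, and has different colors, with probability at least $\frac14(3N^2)^{-2d-2}$. Take $n:=\#I$.
\end{proof}

We can now construct the measure. For a tuple $\ba=(a_1,\dots,a_K)$ of natural numbers, write $\Pi\ba:=a_1\cdots a_K$.

\begin{prop}\label{prop:measure}
There is a nonnegative function $\nu$ on $K$-tuples of natural numbers with the following properties.
\begin{enumerate}
\item If $\nu(\ba)>0$, then $\Omega(\Pi\ba)\leq L^3$, and $a_j\leq y_j^{1/L^3}$ for all $j$.
\item The total mass of $\nu$ is at least $\exp(-D(\bt)-O(K\log L))$.
\item For every $J\subset[K]$, the tuples with a prescribed product $a$ and prescribed coordinates in $J$ have total mass at most $e^{-t(J)}/a$.
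\item If $\nu(\ba)>0$, then $a_j\notin\cE(y_j)$ for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to achieve (i)--(iii). Indeed, given such a $\nu$, push it forward under the map that replaces each coordinate $a_j\in\cE(y_j)$ by $1$. Since $1\notin\cE(y_j)$, the new measure satisfies (i), (ii) and (iv). Consider the tuples whose image has product $a$ and prescribed coordinates in $J$. Sort them by the set $I$ of replaced coordinates and by the original values $e_i$ of those coordinates. Each class has product $a\prod_{i\in I}e_i$ and prescribed coordinates in $J$. So their total mass is at most
\[ \frac{e^{-t(J)}}a\prod_{i=1}^K\Bigg(1+\sum_{e_i\in\cE(y_i)}\frac1{e_i}\Bigg)\leq2^K\frac{e^{-t(J)}}a. \]
Dividing the new measure by $2^K$ restores (iii).

Let $\cQ_j$ be the set of primes $q$ with $L^{10}<q\leq y_j^{1/L^6}$. Whether or not $\cQ_j$ is empty, Mertens's theorem gives
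\begin{equation}\label{eq:uj}
t_j-O(\log L)\leq u_j:=\sum_{q\in\cQ_j}\frac1q\leq t_j.
\end{equation}
If $u_1<1$, then $t_1\ll\log L$, and a point mass $e^{-\|\bt\|}$ at $(1,\dots,1)$ will do. So assume that $u_1\geq1$. For $q\in\cQ_1$, let $S(q):=\{j:q\in\cQ_j\}$, an initial segment of $[K]$.

\smallskip
\emph{Step 1: choosing a rule for each prime.}
A \emph{scheme} assigns to each $q\in\cQ_1$ a rule on $S(q)$ with $L^{-3}\leq\lambda_j(q)\leq1$ and $\Lambda(q)\geq1$. Put $\eta(z):=z-z\log z$, with $\eta(0):=0$. To a rule we attach the numbers $r_0:=\eta(\Lambda)$ and $r_i:=\sum_j\lambda_jc_{ij}$ for $i\in[K]$. For $i\in[K]\setminus S$ we have $r_i=0$, while for $i\in S$,
\begin{equation}\label{eq:ri}
r_i=\eta(\lambda_i)+\eta(\Lambda_i-\lambda_i)-\eta(\Lambda_i).
\end{equation}
To a scheme we attach the vector $\bv=(v_0,\dots,v_K)$ with $v_i:=\sum_qr_i(q)/q$. These vectors form a compact set $\cV$. We claim that some scheme satisfies
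\begin{equation}\label{eq:scheme}
v_0-\sum_{i=1}^K(t_i-v_i)^+\geq-D(\bt)-O(K\log L).
\end{equation}

Let $\mu\in(0,1]^K$. By \eqref{eq:id1}, the rule of Lemma \ref{lem:rule} on $S(q)$ has
\[ r_0+\sum_{i=1}^K\mu_ir_i=\eta(\Lambda)+\Lambda\log\Lambda=Z(\mu_{S(q)}). \]
Raising each weight below $L^{-3}$ to $L^{-3}$ turns these rules into a scheme. This moves $\Lambda$ and each argument of $\eta$ in \eqref{eq:ri} by at most $L^{-2}$, within $[0,L]$. So it changes each $r_i(q)$ by $O(L^{-2}\log L)$. By \eqref{eq:uj} and \eqref{eq:D2}, the resulting scheme has
\[ v_0+\sum_{i=1}^K\mu_i(v_i-t_i)=\sum_{j=1}^K(d_ju_j-\mu_jt_j)+O(\log L)\geq-D(\bt)-O(K\log L). \]
By continuity, the maximum of the left side over $\bv\in\cV$ obeys this bound for every $\mu\in[0,1]^K$. The left side is affine in $\bv$ and in $\mu$, and its minimum over $\mu\in[0,1]^K$ is the left side of \eqref{eq:scheme}. Von Neumann's minimax theorem therefore gives a point of the convex hull of $\cV$ that satisfies \eqref{eq:scheme}.

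Now $\cV$ is a Minkowski sum of sets $\cV_q\subset\mathbf R^{K+1}$, one for each $q\in\cQ_1$, and the points of $\cV_q$ have norm $O(L\log L/q)=O(L^{-8})$. By the Shapley--Folkman lemma \cite{SF}, our point is a sum of points from the convex hulls of the $\cV_q$, all but at most $K+1$ of which lie in $\cV_q$ itself. So it is within $O(L^{-7})$ of $\cV$. This proves the claim, and we fix a scheme satisfying \eqref{eq:scheme}.

\smallskip
\emph{Step 2: sampling.}
Put $N:=\sum_{q}\Lambda(q)/q$, so that $1\leq N\leq\sum_ju_j\leq L^2$. Give the pair $(q,j)$, where $j\in S(q)$, the probability $\lambda_j(q)/(qN)$ and the color $q$. Each color has probability at most $L^{-9}\leq1/(20N^4)$. Let
\[ \xi(q,j):=(\log\Lambda(q),c_{1j}(q),\dots,c_{Kj}(q)). \]
Then $\|\xi\|\leq5\log L$ by \eqref{eq:csum}, and $N\,\mathbf E\xi=(N-v_0,v_1,\dots,v_K)$. Let $n$ be the integer given by Lemma \ref{lem:necklace}, and put $\Theta:=30(K+1)\log L$.

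Consider tuples $\ba$ for which $a=\Pi\ba$ is squarefree and each $a_j$ is composed of primes from $\cQ_j$. For these, write
\[ \lambda(\ba):=\prod_j\prod_{q\mid a_j}\lambda_j(q),\qquad\Lambda(a):=\prod_{q\mid a}\Lambda(q),\qquad C_i(\ba):=\sum_j\sum_{q\mid a_j}c_{ij}(q). \]
Let $\cG$ be the set of such tuples with $\omega(a)=n$ and
\begin{equation}\label{eq:good}
|\log\Lambda(a)-(N-v_0)|+\sum_{i=1}^K|C_i(\ba)-v_i|\leq\Theta.
\end{equation}
A sequence of $n$ pairs $(q,j)$ with different colors determines a tuple, by letting each pair contribute the factor $q$ to $a_j$. Each $\ba\in\cG$ arises from $n!$ sequences, each of probability $N^{-n}\lambda(\ba)/a$. So Lemma \ref{lem:necklace} gives
\begin{equation}\label{eq:mass}
\sum_{\ba\in\cG}\frac{\lambda(\ba)}{a}\geq L^{-O(K)}\frac{N^n}{n!}\geq L^{-O(K)}e^N.
\end{equation}
For the last step, note that $N^k/k!\gg e^N/\sqrt N$ at $k=\lfloor N\rfloor$, and that each of the $O(K)$ steps from $\lfloor N\rfloor$ to $n$ changes $N^k/k!$ by a factor $L^{O(1)}$.

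\smallskip
\emph{Step 3: the measure.}
Let $\nu$ be supported on $\cG$, with
\[ \nu(\ba):=\frac\kappa a\cdot\frac{\lambda(\ba)}{\Lambda(a)},\qquad\text{where}\quad\kappa:=\exp\Big(-\Theta-\sum_{i=1}^K(t_i-v_i)^+\Big). \]
Property (i) holds because $n\leq L^3$. Property (ii) follows from \eqref{eq:scheme}, \eqref{eq:good} and \eqref{eq:mass}. For (iii), we have by \eqref{eq:csum} and \eqref{eq:good} that
\[ \nu(\ba)=\frac\kappa a\exp\Big(-\sum_{i=1}^KC_i(\ba)\Big)\leq\frac{e^{-t(J)}}a\exp\Big(-\sum_{i\notin J}C_i(\ba)\Big). \]
Fix $a$ and the $a_j$ with $j\in J$, and sum the last exponential over all ways of assigning each remaining prime $q\mid a$ to an index in $S(q)\setminus J$. The sum factors over the primes dividing $a$. A prime that is already assigned contributes at most $1$, since $c_{ij}\geq0$. Any other prime $q$ contributes
\[ \sum_{j\in S(q)\setminus J}\alpha_j\prod_{\substack{i\in S(q)\setminus J\\i\succ j}}(1-\alpha_i)=1-\prod_{i\in S(q)\setminus J}(1-\alpha_i)\leq1, \]
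where $\prec$ and the $\alpha_i$ belong to the rule at $q$. This proves (iii).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:general}]
Let $\nu$ be as in Proposition \ref{prop:measure}, and let $\nu_a$ be the total mass of the tuples with product $a$. Fix $a$ with $\nu_a>0$, so that $\log a\leq L^{-2}\log y_1$. Choose integers $k_2,\dots,k_K$ with $|k_j|\leq L^{-3}\log y_j$. This can be done in at least $L^{-3K}e^{t_2+\dots+t_K}$ ways. Put
\[ k_1:=-(k_2+\dots+k_K)-\lceil\log a/\log2\rceil,\qquad B_j:=2^{k_j-1}y_j. \]
Then $|k_j|\leq1+3L^{-2}\log y_j$ for all $j$. So $B_j$ is a scale for $y_j$, and
\begin{equation}\label{eq:size}
x/2<2^KaB_1\cdots B_K\leq x.
\end{equation}
If $\nu(\ba)>0$ and $b_j\in\cR(y_j,B_j)$, then, since $\log y_j\geq10L$,
\[ \Big|\log\frac{2a_jb_j-h}{y_j}\Big|\leq(|k_j|+2)\log2+\log a_j\leq3+\frac{4\log y_j}{L^2}\leq\delta\log y_j. \]
For $\bb\in\prod_j\cR(y_j,B_j)$, let $R(\bb)$ be the total mass of the tuples $\ba$ with $\Pi\ba=a$ for which the numbers $2a_jb_j-h$ are distinct primes. If $R(\bb)>0$, then $m=2^Kab_1\cdots b_K$ is counted in the theorem.

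For a given $\ba$, choose $b_1,\dots,b_K$ in turn by Lemma \ref{lem:sieve}(iii). Keeping the primes distinct excludes fewer than $K$ values at each step, which is negligible because $B_j\geq e^{5L}$. Hence
\[ \sum_{\bb}R(\bb)\geq L^{-O(K)}\nu_a\prod_jB_je^{-2t_j}. \]
If $\ba$ and $\ba'$ agree exactly on $J$, then by Lemma \ref{lem:sieve}(i) and (ii), the number of $\bb$ that work for both is at most $L^{O(K)}e^{t(J)}\prod_jB_je^{-3t_j}$. Summing over $\ba'$ by Proposition \ref{prop:measure}(iii), and then over $J$ and $\ba$, we get
\[ \sum_{\bb}R(\bb)^2\leq L^{O(K)}\frac{\nu_a}a\prod_jB_je^{-3t_j}. \]
By Cauchy's inequality and \eqref{eq:size}, at least $L^{-O(K)}\nu_axe^{-\|\bt\|}$ tuples $\bb$ have $R(\bb)>0$. Different choices of the $k_j$ give disjoint sets of $\bb$. Summing over these choices and then over $a$, we obtain at least
\[ x\exp\big(-t_1-D(\bt)-O(K\log L)\big) \]
pairs $(a,\bb)$ for which $m=2^Kab_1\cdots b_K$ is counted in the theorem.

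Finally, each $b_j$ is a product of at most $60$ primes dividing $m$, and $\omega(m)\leq1+L^3+60K$. So each $m$ arises from at most $L^{O(K)}$ pairs.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

From now on, $x$ is large and $\ell:=\log_2x$. Since $D_K=D(K,\dots,1,0)$, Lemma \ref{lem:D}(ii) gives $|D_{K+1}-D_K|\leq K+1$. Thus
\begin{equation}\label{eq:KK0}
D_K=D_{K_0}+O(\ell\log\ell)\quad\text{whenever}\quad K=K_0+O(\log\ell).
\end{equation}

\subsection{The upper bound in Theorem \ref{thm:sharp}}
We will use the following estimate from \cite[Lemma 3.2]{PT}, valid for $w\geq2$ and $k\geq1$:
\begin{equation}\label{eq:Omega}
\#\{n\leq w:\Omega(n)\geq k\}\ll k2^{-k}w\log w.
\end{equation}

\begin{lem}\label{lem:anatomy}
Let $K$ be the largest integer with $2^{-K}\log x\geq\ell^6$. For all but $O(xe^{-2\ell^2})$ practical numbers $n\leq x$, we have
\begin{equation}\label{eq:Pj}
P_j(n)^2\nmid n\quad\text{and}\quad\log P_j(n)\geq2^{K+1-j}\ell^3\qquad(1\leq j\leq K).
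\end{equation}
\end{lem}

\begin{proof}
We may assume that $n>\sqrt x$ and that $p^2\nmid n$ for all $p>e^{\ell^3}$. By \eqref{eq:Omega}, we may also assume that $\Omega(n)\leq4\ell^2$. Write $P_j:=P_j(n)$ and $n_j:=n/(P_1\cdots P_j)$. By the theorem of Stewart and Sierpi\'nski,
\[ P_j\leq\sigma(n_j)+1\leq n_j(2+\log n_j). \]
Hence $n_{j-1}\leq n_j^2(2+\log n_j)$, and so $2+\log n_{j-1}\leq3(2+\log n_j)$. With $G(k):=3k(2+\log k)$, it follows that $G(n_{j-1})\leq G(n_j)^2$. As $k\leq G(k)\leq6k^2$, iterating gives $6n_j^2\geq n^{2^{-j}}$. For $j\leq K$ we deduce that
\[ \log P_j\geq\frac{\log n_j}{4\ell^2}\geq\frac{2^{-j}\log x}{20\ell^2}\geq2^{K+1-j}\ell^3.\qedhere \]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sharp}]
By Lemma \ref{lem:D}(i), $2^{D_{K_0}}\leq e^{\ell^2}$. So it is enough to count the values $\sigma(n)\leq x$ with $n$ satisfying \eqref{eq:Pj}. For such $n$,
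\[ \sigma(n)=\sigma(n_K)\prod_{j=1}^K(P_j+1). \]
Let $t_j$ be $\log_2P_j$ rounded down to a multiple of $1/2$, and let $y_j:=\exp\exp t_j$. Then $y_j\leq P_j\leq y_j^2$. There are at most $(2\ell+1)^K$ possible vectors $\bt$. Each has $t_1\leq\ell$ and $t_j\geq(K+1-j)\log2$, so that $D(\bt)\geq D_K\log2-\ell$ by Lemma \ref{lem:D}.

Fix $\bt$ and $n_K$, and apply Proposition \ref{prop:upper} with $L=\ell^2$ and $X=x/\sigma(n_K)$. The number of corresponding values of $\sigma(n)$ is at most
\[ \frac x{n_K}\,2^{-D_K}\exp(O(\ell\log\ell)). \]
Now sum over $\bt$ and $n_K\leq x$, and use \eqref{eq:KK0}.
\end{proof}

\subsection{The lower bound in Theorem \ref{thm:sharp}}
We use Margenstern's observation that $kn$ is practical whenever $n$ is practical and $k\leq\sigma(n)+1$; see \cite[Lemma 2.2]{PT}.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sharp}]
Put
\[ L:=2\ell,\qquad\delta:=1/L,\qquad\beta:=\frac2{1+\delta},\qquad r:=\lceil100L\rceil,\qquad x':=x/2^{r+1}. \]
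Let $K$ be the largest integer for which the number $w$ defined by
\[ w(1+\beta+\dots+\beta^{K-1})=\log x' \]
is at least $10L$. Then $w\leq30L$ and $K=K_0+O(\log\ell)\leq L$. Define $y_j$ by $\log y_j:=w\beta^{K-j}$, so that $y_1\cdots y_K=x'$. Since $(1+\delta)(\beta-1)=1-\delta$,
\[ (1+\delta)\log y_j=(1+\delta)w+(1-\delta)\sum_{i>j}\log y_i, \]
and $(1+\delta)w\leq r\log2$. So any distinct primes $p_j\in[y_j^{1-\delta},y_j^{1+\delta}]$ satisfy $p_j\leq2^rp_{j+1}\cdots p_K$ for all $j$. Consequently $2^rp_1\cdots p_K$ is practical, and
\[ (2^{r+1}-1)(p_1+1)\cdots(p_K+1) \]
is an additive endpoint. Theorem \ref{thm:general}, applied with $x'$ in place of $x$, now yields $E(x)\geq x\exp(-D(\bt)-O(\ell\log\ell))$. Here $t_j=(K+1-j)\log2+O(\log\ell)$. By Lemma \ref{lem:D} and \eqref{eq:KK0}, $D(\bt)=D_{K_0}\log2+O(\ell\log\ell)$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:omega} and \ref{cor:smooth}}

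The variational problem can be solved exactly when the primes all have the same size.

\begin{lem}\label{lem:equal}
For each $k\geq1$, the supremum of $\mu_1+\dots+\mu_k-Z(\mu_1,\dots,\mu_k)$ over $(0,1]^k$ is $\gamma_k$.
\end{lem}

\begin{proof}
Suppose that $\mu_1\leq\dots\leq\mu_k$. Let $\bar\mu$ be their average, and put $Z_j:=Z(\mu_1,\dots,\mu_j)$. For $j\geq2$, the weighted inequality of arithmetic and geometric means gives
\[ Z_j^{1/\mu_j}=Z_{j-1}^{1/\mu_j}+1\geq\Big(\frac j{j-1}Z_{j-1}^{1/\mu_j}\Big)^{(j-1)/j}j^{1/j}. \]
That is, $j\log Z_j\geq(j-1)\log Z_{j-1}+\mu_je_j$, where $e_j:=j\log j-(j-1)\log(j-1)$ and $e_1:=0$. The $e_j$ increase, so Chebyshev's sum inequality gives
\[ k\log Z_k\geq\sum_j\mu_je_j\geq\bar\mu\,k\log k. \]
Thus $Z_k\geq k^{\bar\mu}$, with equality when the $\mu_j$ are equal. It remains to maximize $k\mu-k^\mu$ over $(0,1]$. The maximum is at $\mu=1$ if $k\leq2$, and at $\mu=1-\log_2k/\log k$ if $k\geq3$. Its value is $\gamma_k$.
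\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K:=K_0$ and $s:=\log K$. By \eqref{eq:DK} and Lemma \ref{lem:equal}, $D_K\leq\sum_{k\leq K}\gamma_k$. For a lower bound, take every $\mu_j$ equal to $\mu:=1-(\log s)/s$. The $k$th term of \eqref{eq:DK} is then $k\mu-k^\mu$. The terms with $k\leq\sqrt K$ fall short of $\gamma_k$ by $O(K)$ in total. For $\sqrt K<k\leq K$, write $k^\mu=e^vk/\log k$. Then
\[ 0\leq v=\log k\,\Big(\frac{\log_2k}{\log k}-\frac{\log s}s\Big)\ll\frac{\log s}s\log\frac Kk. \]
In particular $e^v\leq K/k$, and so
\[ \gamma_k-(k\mu-k^\mu)=\frac k{\log k}(e^v-1-v)\leq\frac{kv^2e^v}{\log k}\ll\frac{K(\log s)^2}{s^3}\Big(\log\frac Kk\Big)^2. \]
Summing over $k$ shows that $D_K=\sum_{k\leq K}\gamma_k+O(K^2(\log s)^2/s^3)$.

Put $H(z):=(1+\log z)/z$, so that $\gamma_k=k(1-H(\log k))$ for $k\geq3$. We have $H'(z)=-(\log z)/z^2$, and $H''(z)\ll(\log z)/z^3$ for $z\geq2$. Expand $H$ about $s$ for $k>\sqrt K$, and use $\sum_{k\leq K}k\log(K/k)=K^2/4+O(K)$. This gives
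\[ D_K=\frac{K^2}2\Big(1-H(s)+\frac12H'(s)+O\Big(\frac{(\log s)^2}{s^3}\Big)\Big). \]
Since $K=\ell/\log2+O(1)$ and $s=\log\ell-\log\log2+O(1/\ell)$,
\[ D_K\log2=\frac{\ell^2}{\log4}\Big(1-H(\log\ell)+\Big(\frac12+\log\log2\Big)H'(\log\ell)+O\Big(\frac{(\log_2\ell)^2}{(\log\ell)^3}\Big)\Big). \]
By Theorem \ref{thm:sharp}, $\log(x/E(x))$ differs from this by $O(\ell\log\ell)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:omega}]
Fix $0<\epsilon<1$, and put $T:=\ell^2/\log4$ and $z:=1/\log\ell$. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:Etwo}
E(x)=x\exp\big(-T+(1+o(1))zT\log(1/z)\big).
\end{equation}
With $k:=\lceil(1+\epsilon)zT\rceil$, the number of integers $m\leq x$ with $\omega(m)\geq k$ is at most
\[ x(\ell+1)^k/k!=x\exp(-(1+\epsilon+o(1))T)=o(E(x)). \]

Now suppose that $m=\sigma(n)\leq x$, with $n$ practical and $\omega(m)\leq(1-\epsilon)zT$. After discarding $o(E(x))$ values of $m$, we may assume that $n$ satisfies \eqref{eq:Pj} and that $q^2\nmid m$ for all $q>e^{\ell^3}$. Let $g$ be completely multiplicative, with $g(q):=z$ for $q>e^{\ell^3}$ and $g(q):=1$ otherwise. Then
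\[ \prod_{j=1}^Kg(P_j(n)+1)\geq g(m)\geq z^{(1-\epsilon)zT}. \]
By Lemma \ref{lem:shifted} and partial summation, $\sum_{y\leq p\leq x}g(p+1)/p\ll\ell^5(\log y)^{z-1}$ for $y\geq100$. Also, $\sum_{j\leq K}(K+1-j)\log2=T+O(\ell\log\ell)$. At most $x/(P_1\cdots P_K)$ integers $n\leq x$ correspond to given $P_1,\dots,P_K$. So the number of $n$ in question is at most
\[ xz^{-(1-\epsilon)zT}\exp\big((z-1)T+O(\ell\log\ell)\big), \]
which is $o(E(x))$ by \eqref{eq:Etwo}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Take $h=1$ if $F=\sigma$ and $h=-1$ if $F=\phi$, and let $L:=2\ell$ and $K:=k$. By Lemmas \ref{lem:D} and \ref{lem:equal},
\begin{equation}\label{eq:Dk}
D(\bt)=\gamma_k\ell+O(\log\ell)\quad\text{if}\quad t_j=\ell+O(\log\ell)\text{ for all }j\leq k.
\end{equation}
The lower bound follows from Theorem \ref{thm:general} with $y_j=x^{1/k}$ and $\delta=\min(1/2,k/u-1)$.

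For the upper bound, note that $F(n)\leq x$ implies $n\ll x\ell$. Discard those $n$ with $n\leq x/(\log x)^{k+1}$, with $\Omega(n)>2(k+3)\ell$, or with $p^2\mid n$ for some $p>(\log x)^{k+2}$. By \eqref{eq:Omega} there are $O(x/(\log x)^{k+1})$ of these, which is acceptable since $\gamma_k<k$.

For the remaining $x^{1/u}$-smooth $n$, write $P_j:=P_j(n)$. Then $n/(P_1\cdots P_{k-1})\geq x^{1-(k-1)/u-o(1)}$, so that $\log P_k\gg(\log x)/\ell$. Thus $F(n)=m_0\prod_{j\leq k}(P_j+h)$, where $m_0$ is a value of $F$. Define $t_j$ by rounding $\log_2P_j$ down to a multiple of $1/2$. There are $\ell^{O(1)}$ possible $\bt$, and \eqref{eq:Dk} applies to each. By Proposition \ref{prop:upper}, each $m_0$ gives rise to at most $\ell^{O(1)}x/(m_0(\log x)^{1+\gamma_k})$ values. Finally, the values $m_0\leq x$ of $F$ have reciprocal sum $(\log x)^{o(1)}$, by \cite[Theorems 1 and 14]{Fo}.
\end{proof}

\end{document}
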